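\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Absence of percolation for stopped germ-grain models\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
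Random grains grow simultaneously from the points of a Poisson process in $\R^d$, and each one stops when its head touches the trace of another. Such models are conjectured not to percolate. For stopped curves this was known only in the plane. We prove two theorems valid in every dimension. When the grains have a positive thickness, no assumption on their law is needed: the model is well defined, and it percolates if and only if the balls present at time zero already do. For curves without thickness, we prove absence of percolation under a moment condition of order $d$ and two blocking conditions. This contains the planar theorem of Coupier, Dereudre and Gou\'er\'e and applies to Brownian paths in $\R^3$. Cluster diameters have exponential tails in the Brownian model and in the whole subcritical phase of every thick model.
\end{abstract}

\tableofcontents

\section{Introduction}

In a stopped germ-grain model, a random set (the grain) grows from each point (the germ) of a point process until it collides with another grain. H\"aggstr\"om and Meester \cite{HM} introduced the lilypond model, whose grains are balls, and showed that its clusters are finite. The main conjecture of the subject, as formulated by Coupier, Dereudre and Gou\'er\'e \cite{CDG} after Question 6.1 of \cite{HM}, is that the same holds for a large class of grains.

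The paper \cite{CDG} proves this for planar curves. It uses the fact that a loop of curves cannot be crossed, which has no analogue for curves in space. We treat all dimensions and, for thick grains, all shapes.

\subsection*{Our model}

The germs form a Poisson process of intensity one in $\R^d$. Each germ carries an independent random \emph{head}: a compact set which starts as a point and evolves continuously. The region swept by the head is the \emph{trace}. We fix a \emph{thickness} $\varrho\ge0$. A grain stops as soon as its head is within distance $\varrho$ of the current trace of another grain. The clusters are the connected components of the resulting contact graph.

When $d=2$, $\varrho=0$ and the heads are single points, this is the model of \cite{CDG}. When $\varrho>0$, one should picture each trace fattened by $\varrho/2$. The grains then start as balls, and those which meet at time zero never move. These initial contacts form the Gilbert graph, which joins germs at distance at most $\varrho$.

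\subsection*{Results}

Theorem \ref{t:thick} settles the conjecture for thick grains. Whatever the dimension and the law of the heads, \textbf{the growth never creates an infinite cluster}: the model percolates if and only if the Gilbert graph does. There is no moment assumption, no loop assumption and no regularity beyond continuity.

Theorem \ref{t:thin} concerns curves without thickness in $\R^d$. It replaces separation by the much weaker requirement that small loops block a curve with positive probability. Its main application is that \textbf{the Brownian model in $\R^3$ does not percolate}. This was the only remaining dimension, since independent Brownian paths do not meet when $d\ge4$. In the plane, Theorem \ref{t:thin} gives the main result of \cite{CDG} without the assumption that the model is well defined.

Both theorems come with \textbf{exponential decay} of the cluster diameter, under an exponential moment in the case of curves. The law of the size of a cluster was raised as a problem in \cite{CDLS1}.

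\subsection*{Comparison with models in the literature}

In the lilypond model and its convex generalizations \cite{HM,DL,HL,EL}, a grain is stopped by a grain which is already stopped or stops with it. Lifetimes therefore decrease along the sequence of successive hits, and this monotonicity drives the proofs. Last and Penrose \cite{LP13} obtained stretched exponential tails for the lilypond clusters.

Monotonicity is lost as soon as a grain can be hit and keep growing, as in the line-segment models of \cite{DEL}. Absence of percolation for planar segments was proved in \cite{Hirsch,CDLS1,CDLS2}, and for general planar curves in \cite{CDG}. The abstract criterion of \cite{CDLS1} holds in any dimension, but it requires shields which no influence can cross, and for stopped grains these were built only in the plane. Without the stopping rule, Brownian paths and Wiener sausages do percolate after a finite time \cite{EMP}.

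\subsection*{Ingredients of the proof}

We keep the global strategy of \cite{CDLS1,CDG}. Following successive hits defines an out-degree one graph. A forward path in this graph offers opportunities to insert a few grains which would end it, and it cannot pass up too many of them. We also take from \cite{CDG} the use of obstacles, the treatment of fast grains as a pollution, and a recursion on three annuli which stems from \cite{G08}. Three further ingredients are needed.

\begin{itemize}
\item \textbf{The true lifetimes are localized.} In \cite{CDG}, the domino effect is bypassed by means of scenarios. We show that it has a controlled range. An influence travels along a chain of grains with decreasing times, and we cut $[0,\infty]$ into finitely many intervals, in each of which such chains are subcritical. Descending chains and time slicing appear in \cite{DL,SS,CDLS2}. The point here is to cover all times at once, without any bound on speeds or lifetimes.
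\item \textbf{Thick grains can be replaced by casts.} There may be no room for a loop next to a thick grain. Instead we fill its own trace with germs, which block each other at time zero. The neighbours then meet almost the same obstacle as before, but their forward paths end there.
\item \textbf{Opportunities are counted.} The mass transport argument of \cite{CDG} bounds the mean number of opportunities along a forward path. We show that this number has an exponential tail. A geometric count combined with renormalization is also used, for a different model, in \cite{BCGT}.
\end{itemize}

\subsection*{Plan of the paper}

Section \ref{s:model} contains the definitions, the two theorems and the examples. Section \ref{s:proof} derives the theorems from Propositions \ref{p:local} and \ref{p:good}, which are proved in Sections \ref{s:local} and \ref{s:good}. A multi-scale lemma used throughout is proved in the Appendix.

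\section{Model and main results}\label{s:model}

\subsection{Deterministic model}

Fix $d\ge2$ and $\varrho\ge0$. We write $B(x,r)$ for closed balls and $B(r)=B(0,r)$. Two compact sets \textbf{touch} if they contain points at distance at most $\varrho$.

Let $\cC$ be the space of maps $h$ from $\R_+$ to the non-empty compact subsets of $\R^d$ which are continuous for the Hausdorff metric and satisfy $h(0)=\{0\}$. We call $h$ a \textbf{path} if every $h(t)$ is a single point. A configuration $\omega$ is a family of grains $(x,h_x)\in\R^d\times\cC$ with distinct germs, finitely many of which lie in any bounded set. We name a grain by its germ, and $\omega_{|A}$ denotes the grains with germ in $A$. The head of $x$ at time $t$ is $g_x(t)=x+h_x(t)$, and $g_x(I)=\bigcup_{t\in I}g_x(t)$.

For $x\ne y$ and $\sigma\in[0,\infty]$, let
\[
F_{xy}(\sigma)=\inf\{t\ge0:\ g_x(t)\text{ touches }g_y(s)\text{ for some }s\le t\wedge\sigma\}.
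\]
This is the time at which $x$ would hit $y$ if $y$ stopped at time $\sigma$. By compactness, the infimum is attained when finite, and $F_{xy}$ is lower semicontinuous. It is also non-increasing, and whether $F_{xy}(\sigma)\le t$ depends only on $\sigma\wedge t$.

A \textbf{lifetime function} is a map $\tau:\omega\to[0,\infty]$ with the following two properties.
\begin{enumerate}
\item \textbf{Stopping property.} $\tau(x)\le F_{xy}(\tau(y))$ for all $x\ne y$.
\item \textbf{Hitting property.} If $\tau(x)<\infty$, then $\tau(x)=F_{xy}(\tau(y))$ for some $y$. We say that $x$ is \textbf{stopped} and that it \textbf{hits} every such $y$.
\end{enumerate}
For paths and $\varrho=0$, this is the definition of \cite{CDG}. The trace of $x$ is $G_x=g_x([0,\tau(x)]\cap\R_+)$, and the final head of a stopped grain is $g_x(\tau(x))$. The stopping property gives the \textbf{hard-core property}:
\begin{equation}\label{e:hard}
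\text{if $g_x(t)$ touches $g_y(s)$, with $s\le t\le\tau(x)$ and $s\le\tau(y)$, then $t=\tau(x)$ and $x$ hits $y$.}
\end{equation}
Join two grains when one of them hits the other. The \textbf{clusters} are the connected components of this graph, and the model \textbf{percolates} if some cluster is infinite.

Given lifetime functions $\tau_1,\tau_2$ of two configurations $\omega_1,\omega_2$, a common grain $x$ with $\tau_1(x)\ne\tau_2(x)$ is called a \textbf{discrepancy} at time $\tau_1(x)\wedge\tau_2(x)$.

\begin{lemma}\label{l:disc}
Assume that $\tau_1(x)<\tau_2(x)$ and that, under $\tau_1$, $x$ hits a grain $y$ which also belongs to $\omega_2$. Then $g_x(\tau_1(x))$ touches $g_y(s)$ for some $s$ with $\tau_2(y)<s\le\tau_1(x)\wedge\tau_1(y)$. In particular $y$ is a discrepancy at a strictly earlier time.
\end{lemma}

\begin{proof}
The hit provides $s\le\tau_1(x)\wedge\tau_1(y)$. If $s\le\tau_2(y)$, then $\tau_2(x)\le F_{xy}(\tau_2(y))\le\tau_1(x)$, which is false.
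\end{proof}

A finite configuration has exactly one lifetime function. It is built by performing the hits in chronological order, and it is unique by Lemma \ref{l:disc} applied to an earliest discrepancy.

\subsection{Model driven by a probability measure $\mu$}

Let $\mu$ be a probability measure on $\cC$, and let $\xi$ be a Poisson process with intensity $dx\otimes\mu$. The model is \textbf{well defined} if $\xi$ almost surely has a unique lifetime function, which depends measurably on $\xi$. By uniqueness, it then commutes with translations.

Let $\Lambda=\sum_{k\ge1}\frac1{k!}(dx\otimes\mu)^{\otimes k}$, viewed as a measure on finite configurations. The multivariate Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$,
\begin{equation}\label{e:mecke}
\E\int f(\xi,\zeta)\,\Lambda(d\zeta)=\E\sum_{\zeta\subset\xi,\ 0<\#\zeta<\infty}f(\xi\setminus\zeta,\zeta).
\end{equation}
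Hence an almost sure property of $\xi$ holds for $\xi\cup\zeta$ for almost every $(\xi,\zeta)$. Also, a $\Lambda$-null set almost surely contains no finite subset of $\xi$.

\subsection{Absence of percolation}

Let $\mathrm{Arm}(r)$ be the event that some cluster has a germ in $B(1)$ and a germ outside $B(r)$. Let $\varrho_c=\varrho_c(d)\in(0,\infty)$ be the critical distance of the Gilbert graph. For $\varrho<\varrho_c$, the diameter of the Gilbert component of a typical point has an exponential tail \cite[Section 10.1]{P}. Below, $c$ and $C$ denote positive constants.

\begin{theorem}\label{t:thick}
Let $d\ge2$, let $\varrho>0$ and let $\mu$ be any probability measure on $\cC$. The model is well defined. Almost surely, a cluster is infinite if and only if it contains an infinite component of the Gilbert graph. If $\varrho<\varrho_c$, then $\P[\mathrm{Arm}(r)]\le Ce^{-cr}$.
\end{theorem}

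Now let $\varrho=0$. A finite non-empty configuration $\zeta$ is an \textbf{$\alpha$-trap at $v$} if, when it evolves alone, all its grains stop by time $\alpha$ and their traces lie in the interior of $B(v,\alpha)$. We write $G_\zeta$ for the union of these traces. Set $\cO_\alpha=G_{\xi_{|B(\alpha)}}$ if $\xi_{|B(\alpha)}$ is an $\alpha$-trap at $0$, and $\cO_\alpha=\emptyset$ otherwise. Let $h$ have law $\mu$ and be independent of $\xi$, with natural filtration $(\mathcal F_t)$. We assume that there exist $a>0$ and $\theta<1$ such that the following hold.
\begin{itemize}
\item[(H1)] $V=\sup_{s\le a}|h(s)|$ satisfies $\E[V^d]<\infty$.
\item[(H2)] For all $\alpha>0$ and $0<s<t$, almost surely on $\{h(s)\ne h(t)\}$,
\[
\P\big[h([s,t])\text{ meets }h(s)+\cO_\alpha\ \big|\ h\big]>0.
\]
\item[(H3)] For every stopping time $\sigma$, if $\sigma'$ is the first later time at which $|h(\sigma')-h(\sigma)|=a$, then
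\[
\P\big[\sigma'<\infty,\ h([\sigma,\sigma'])\text{ avoids }h(\sigma)+\cO_a\ \big|\ \mathcal F_\sigma\big]\le\theta\quad\text{on }\{\sigma<\infty\}.
\]
\end{itemize}
Thus (H2) says that any piece of path can be caught by a small trap, and (H3) gives a uniform chance of this at one fixed scale. We do not claim that these conditions are necessary.

\begin{theorem}\label{t:thin}
Let $d\ge2$ and $\varrho=0$, and let $\mu$ be a law of paths satisfying (H1)--(H3). The model is well defined and almost surely does not percolate. If moreover $\E[e^{\lambda V}]<\infty$ for some $\lambda>0$, then $\P[\mathrm{Arm}(r)]\le Ce^{-cr}$.
\end{theorem}

\subsection{Examples}

\subsubsection{The Brownian model}

\begin{prop}
For standard Brownian paths in $\R^3$ and $\varrho=0$, the model is well defined and $\P[\mathrm{Arm}(r)]\le Ce^{-cr}$.
\end{prop}

\begin{proof}
The variable $V$ has Gaussian tails, so only (H2) and (H3) need checking. We use two facts.

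First, independent Brownian paths in $\R^3$ intersect with positive probability \cite[Theorem 9.1]{MP}. By scaling and Blumenthal's law, almost surely every initial piece of a Brownian path is non-polar.

Second, let $A$ be a non-polar compact subset of an open ball $U$, and let $t>0$. From any point of $U$, Brownian motion has a positive chance of hitting $A$ before time $t$ and before leaving $U$. Indeed, the Markov property at a rational time just before a visit to $A$ gives this, with $t/2$, for a set of starting points of positive volume. The heat kernel killed on $\partial U$ is positive, and the fact follows.

Take two germs in the open ball $U$ of radius $\alpha$ centred at $0$. With positive probability, the second path stays in $U$ up to time $\alpha/2$, and the first one, staying in $U$, meets the initial quarter $g_2([0,\alpha/4])$ of the second during $[\alpha/4,\alpha/2]$. The first stop then occurs by time $\alpha/2$. If only one grain stops, the strong Markov property gives the other a positive chance of hitting its trace within time $\alpha/2$ and inside $U$. So $\cO_\alpha$ is non-polar with positive probability. The second fact and the strong Markov property now give (H3).

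For $\lambda\le1$, let $E_\lambda$ be the event that $h([0,\lambda^2])$ meets $G_\zeta$ for a set of positive $\Lambda$-measure of $\lambda$-traps $\zeta$ at $0$ which stop by time $\lambda^2$. We have just seen that $\P[E_1]>0$. Scaling preserves $\Lambda$-null sets, so $\P[E_\lambda]$ does not depend on $\lambda$. These events decrease as $\lambda\downarrow0$, hence have probability one by Blumenthal's law. By stationarity of the increments, this gives (H2).
\end{proof}

\subsubsection{Planar curves}

The loop property of \cite{CDG} implies that, for every $\alpha>0$, the set $\cO_\alpha$ separates $0$ from $\partial B(\alpha)$ with positive probability. Then (H3) holds for every $a$. So does (H2): use a loop at a scale smaller than $\alpha\wedge|h(t)-h(s)|$, with no other germ in $B(\alpha)$. Finally (H1) is the second moment assumption of \cite{CDG}. Their main theorem is therefore a case of Theorem \ref{t:thin}.

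\subsubsection{Thick grains}

Theorem \ref{t:thick} applies in every dimension to Wiener sausages, and to straight fibres $h(t)=\{tv\}$ with an arbitrary law of the velocity $v$. It applies to the thickened versions of the two segment models of \cite{DEL}, for which $h(t)=\{-tv,tv\}$ and $h(t)=[-tv,tv]$. It also covers flat circular cracks in $\R^3$, and bodies of random shape growing at random speeds.

\section{Proof of Theorems \ref{t:thick} and \ref{t:thin}}\label{s:proof}

The two theorems are proved together. We speak of the \emph{thick} case and the \emph{thin} case.

\subsection{Preliminaries on defects}

The cubes of \textbf{level} $n\ge0$ are the sets $2^n(z+[0,1]^d)$, $z\in\Z^d$. For such a cube $Q$, we write $KQ$ for its dilation by $K$ about its centre.

A \textbf{defect system} consists of a constant $K\ge1$ and, for each cube $Q$, an event $D_Q$ which depends only on $\xi_{|KQ}$. When $D_Q$ occurs we call $Q$ defective, and $KQ$ a \textbf{defect} of the level of $Q$. A point or a set is \textbf{$n$-clear} if it meets no defect of level at least $n$.

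Let $\delta_n$ be the supremum of $\P[D_Q]$ over the cubes of level $n$. The system is \textbf{summable} if $\sum_n\delta_n<\infty$, and \textbf{exponential} if $\delta_n\le Ce^{-c2^n}$. The word \textbf{tame} means exponential in the thick case, and in the thin case under the exponential moment. Otherwise it means summable. For a cube $Q$ of level $n$,
\begin{equation}\label{e:clear}
\P[Q\text{ is not $n$-clear}]\le C\sum_{k\ge n}\delta_k .
\end{equation}
So, for a tame system, almost surely every bounded set is $n$-clear for large $n$.

Tameness is preserved by increasing $K$, by taking a finite union of systems, and by declaring all cubes of finitely many levels defective. It is also preserved by \textbf{enlargement} with an integer parameter $M$, defined as follows. All cubes of level less than $M$ become defective. A cube $Q$ of level $n\ge M$ is defective if an old defect with level in $[n-M,n]$ meets $(2M+1)Q$. If $u$ is $n$-clear for the enlarged system, then $n\ge M$ and
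\begin{equation}\label{e:enlarge}
B(u,M2^k)\text{ is $k$-clear for the old system, for every }k\ge n-M .
\end{equation}

The next lemma is proved in the Appendix.

\begin{lemma}\label{l:multi}
Let $\cD$ be a tame system with constant $K$. There is $\varepsilon=\varepsilon(d,K)>0$ such that the following holds for all large $m$. For each cube $Q$ of level $m$, let $A_Q$ be an event which depends only on $\xi_{|KQ}$ and has probability at most $\varepsilon$. Call $Q$ \textbf{free} if it is $m$-clear and $A_Q$ does not occur.

Then there are $c,\gamma>0$ and a tame system $\cD'$ such that, whenever $u$ is $n$-clear for $\cD'$, every curve from $u$ to $\partial B(u,2^n)$ meets at least $c2^{\gamma n}$ free cubes. In the exponential case one can take $\gamma=1$.
\end{lemma}

\subsection{Localization of the lifetimes}

A \textbf{cascade} is a sequence of stopped grains with $\tau(x_0)>\tau(x_1)>\dots>0$ in which consecutive final heads touch.

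\begin{prop}\label{p:local}
The model is well defined. There are radii $R(x)\ge\varrho$ with $G_x\subset B(x,R(x))$ and, for each $M\ge1$, a tame system with constant $K$, such that the following holds almost surely. If $u$ is $n$-clear and $\ell=2^n$, then $\ell\ge\varrho$ and:
\begin{itemize}
\item[(a)] $R(x)\le\ell$ for every grain $x$ such that $B(x,3R(x))$ meets $B(u,M\ell)$;
\item[(b)] every cascade with a germ in $B(u,M\ell)$ has diameter at most $\ell$;
\item[(c)] if $Q$ is a cube of level $n$ containing $u$, the grains whose traces meet $B(u,M\ell)$ and their lifetimes can be read from a finite list which is a fixed measurable function of $\xi_{|KQ}$.
\end{itemize}
\end{prop}

If $x$ hits $y$, then $|x-y|\le3\max(R(x),R(y))$. So, by (a),
\begin{equation}\label{e:step}
\text{if $x$ hits $y$ and the segment $[x,y]$ meets $B(u,M\ell)$, then }|x-y|\le3\ell .
\end{equation}
By (a) also, each bounded set is met by finitely many traces.

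\subsection{Reduction to an out-degree one graph}

We give each grain a \textbf{successor} $\su(x)$.
\begin{itemize}
\item In the thin case, as in \cite{CDG}, $\su(x)=y$ if $x$ is stopped and $g_x(\tau(x))\in g_y([0,\tau(y)))$ with $y\ne x$. By \eqref{e:hard}, such a grain $y$ is unique and is hit by $x$.
\item In the thick case, if $0<\tau(x)<\infty$, then $\su(x)$ is the first, in the lexicographic order of germs, of the grains hit by $x$.
\end{itemize}
In all other situations $\su(x)=x$. The \textbf{forward set} of $x$ is $\For(x)=\{x,\su(x),\su^2(x),\dots\}$. The \textbf{basins} are the connected components of the graph with edges $\{x,\su(x)\}$. A basin contains at most one cycle of $\su$, where fixed points count as cycles.

In the thick case, a grain with lifetime zero is called a \textbf{seed}. The seeds are the non-isolated vertices of the Gilbert graph, and they hit only seeds.

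\begin{lemma}\label{l:basins}
Almost surely, each cluster is either a single basin or a union of basins which all contain a fixed point. In the thin case, these fixed points have the same final head. In the thick case, they form a component of the Gilbert graph.
\end{lemma}

\begin{proof}
In the thin case, consider the grains whose traces contain a common point $p$. By \eqref{e:hard}, at most one of them visits $p$ before its lifetime, and the others end at $p$. If there is such a grain, it is the successor of all the others. If not, they are all fixed points.

In the thick case, Lemma \ref{l:generic}(ii) below shows that a grain which is not a seed hits only grains of its own basin.
\end{proof}

\subsection{Good points}

Fix a level $m$ with $\ell=2^m\ge\varrho$, and put $L=40\ell$. Let $x$ be a grain. The \textbf{route} of a grain $v\in B(x,L)$ is the sequence $v,\su(v),\dots$, followed as long as the germs stay in $B(x,L)$. The first grain outside this ball, if there is one, is the \textbf{exit} of $v$. We call $x$ \textbf{long} if $x$ itself has an exit.

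\begin{definition}
A finite configuration $\zeta$ is a \textbf{plug} for a long grain $x$ if $\xi\cup\zeta$ has a lifetime function $\tau'$ with the following properties.
\begin{itemize}
\item[(P1)] The traces of $\zeta$, and the old and new traces of every grain with $\tau'\ne\tau$, lie in $B(x,L/2)$.
\item[(P2)] If the old route of $v$ contains $x$, the new forward set of $v$ lies in $B(x,L)$.
\item[(P3)] If $v$ had an exit different from that of $x$, it keeps the same exit.
\end{itemize}
Given $\alpha>0$, a long grain $x$ is \textbf{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] At most $1/\alpha$ traces meet $B(x,3L)$, and each of them lies within distance $\ell$ of its germ.
\item[(G2)] The plugs for $x$ with at most $1/\alpha$ grains have $\Lambda$-measure at least $\alpha$.
\end{itemize}
\end{definition}

Under (G1), a change allowed by (P1) can affect the stopping property, the hitting property and the successor only for grains whose germs lie in $B(x,L/2+2\ell)$. Hence
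\begin{equation}\label{e:goodlocal}
\text{whether $x$ is good depends only on the grains whose traces meet $B(x,3L)$ and on their lifetimes.}
\end{equation}
(The sets involved are projections of Borel sets along finitely many lifetimes, so they are universally measurable.)

From now on, $\cD$ is the system given by Proposition \ref{p:local} with $M=120+4\sqrt d$. With this choice, $B(x,3L)\subset B(u,M\ell)$ whenever $Q$ has level $m$, $u\in Q$ and $x\in7Q$.

\begin{prop}\label{p:good}
Almost surely, if a cube $Q$ of level $m$ is $m$-clear for $\cD$, then every long grain with germ in $7Q$ is good for all small enough $\alpha$.
\end{prop}

\subsection{The number of good points in a forward set}

Define a probability measure on pairs $(\xi,x_0)$ by
\[
\P^0[A]=\E\,\#\{x_0\in\xi_{|[0,1]^d}:(\xi,x_0)\in A\}.
\]
Let $N\in\{0,1,\dots,\infty\}$ be the number of good grains in $\For(x_0)$.

\begin{lemma}\label{l:count}
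For fixed $m$ and $\alpha$, we have $\P^0[N\ge k]\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
By (G1), a ball of radius $4L$ contains at most $J$ good grains, where $J=J(d,\alpha)$ is an integer.

Assume $N>k+J$. Let $x$ be the $k$-th good grain along $\For(x_0)$, and let $\zeta$ be a plug for $x$ with at most $1/\alpha$ grains. For almost every $(\xi,\zeta)$, the function $\tau'$ is the unique lifetime function of $\xi\cup\zeta$.

After $x$, the forward path visits a new grain outside $B(x,4L)$. So it repeats no grain up to and including the exit of $x$. Its earlier passages through $B(x,L)$ therefore have other exits. By (P1)--(P3), the new forward path of $x_0$ visits the same grains outside $B(x,L)$ as the old one did before reaching $x$, and then remains in $B(x,L)$. By \eqref{e:goodlocal}, goodness is unchanged outside $B(x,4L)$. Hence the new value of $N$ lies in $[k-J,k+J]$.

Let $v$ be the last distinct grain of the new forward path. It is determined by $(\xi\cup\zeta,x_0)$ and belongs to $B(x,L)$. The ball $B(v,2L)$ contains the germs of $\zeta$, and at most $2/\alpha$ germs in all. So $(\xi\cup\zeta,x_0)$ determines $\zeta$ up to $2^{2/\alpha}$ choices. Now (G2) and \eqref{e:mecke} give
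\[
\alpha\,\P^0[N>k+J]\le2^{2/\alpha}\,\P^0[k-J\le N\le k+J].
\]
With $C_1=2^{2/\alpha}/\alpha$, this reads $\P^0[N>k+J]\le\frac{C_1}{1+C_1}\P^0[N\ge k-J]$. The lemma follows by iteration.
\end{proof}

\subsection{Proof of the theorems using Propositions \ref{p:local} and \ref{p:good}}

\paragraph{Choice of $m$ and $\alpha$.}
Let $Q$ have level $m$, and let $W_Q$ be the event that $7Q$ contains a long grain which is not good. Its probability does not depend on $Q$. By Proposition \ref{p:good}, as $\alpha\downarrow0$ this probability decreases to at most $\P[Q\text{ is not $m$-clear}]$.

By Proposition \ref{p:local}(c) and \eqref{e:goodlocal}, there is an event $A_Q$, depending only on $\xi_{|KQ}$, which coincides with $W_Q$ when $Q$ is $m$-clear. Using \eqref{e:clear}, choose $m$ large and then $\alpha$ small, so that $\P[A_Q]\le\varepsilon$ for all $Q$. Let $\cD'$ be the system given by Lemma \ref{l:multi}. If $Q$ is free, every long grain in $7Q$ is good.

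\paragraph{Forward sets.}
Let $2^n\ge L$. Suppose that $x_0$ is $n$-clear for $\cD'$ and that $\For(x_0)$ leaves $B(x_0,2^{n+1})$. Follow the polygonal line $x_0,\su(x_0),\dots$ until it reaches $\partial B(x_0,2^n)$. It meets at least $c2^{\gamma n}$ free cubes.

If the segment $[x,\su(x)]$ meets a free cube $Q$, then $x\in7Q$ by \eqref{e:step}. Moreover $x$ is long, hence good. A germ lies in at most $8^d$ of the cubes $7Q$, so $N\ge8^{-d}c2^{\gamma n}$. Therefore
\[
\P^0\big[\For(x_0)\not\subset B(x_0,2^{n+1})\big]\le\P^0\big[N\ge8^{-d}c2^{\gamma n}\big]+C\,\P\big[[0,1]^d\text{ is not $n$-clear for }\cD'\big]^{1/2},
\]
where the last term comes from the Cauchy--Schwarz inequality. By Lemma \ref{l:count} and \eqref{e:clear}, the right side tends to $0$. In the exponential case it is at most $Ce^{-c2^n}$. In particular, all forward sets are finite.

\paragraph{Clusters.}
Every basin now contains a cycle. Let each grain send a unit mass to the lexicographically first germ of the cycle of its basin. By stationarity, the mean mass received by a unit cube equals the mean mass sent, which is one. So all basins are finite. Lemma \ref{l:basins} then gives the qualitative statements of both theorems, since finitely many traces contain a given point.

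Finally consider the exponential case, with $\varrho<\varrho_c$ if the grains are thick. By a union bound over unit cubes, the following holds outside an event of probability at most $Ce^{-cr}$. For every grain $y$, the forward set of $y$, its trace and its Gilbert component lie within distance $\max(|y|,r)/10$ of $y$. For large $r$, Lemma \ref{l:basins} shows that a cluster with a germ in $B(1)$ then has all its cycles in $B(r/2)$. But the forward set of a grain outside $B(r)$ avoids $B(r/2)$. So $\mathrm{Arm}(r)$ does not occur. \qed

\section{Proof of Proposition \ref{p:local}: study of the domino effect}\label{s:local}

\subsection{The range of the grains}

Let $T_x(r)\in[0,\infty]$ be the first time at which the head of $x$ contains a point at distance $r$ from $x$. To \textbf{freeze $x$ at radius $r$} is to replace $h_x(t)$ by $h_x(t\wedge T_x(r))$.

Given a tame system, let $R(x)=2^n$, where $n$ is the smallest integer for which the germ $x$ is $n$-clear. Let $\xi^\sharp$ be obtained from $\xi$ by freezing each grain $x$ at radius $R(x)$.

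\begin{lemma}\label{l:range}
There is a tame system $\cD_1$ for which $R\ge\varrho$ and every lifetime function of $\xi$ or of $\xi^\sharp$ satisfies $\tau(x)\le T_x(R(x))$ for all $x$. Consequently $\xi$ and $\xi^\sharp$ have the same lifetime functions.
\end{lemma}

The last assertion follows from the first, because the stopping and hitting properties involve each grain only up to its lifetime.

\begin{proof}[Proof in the thick case]
Declare a cube of level $n$ defective if $2^n<\varrho$, or if it contains a germ $x$ such that $T_x(2^n)<\infty$ and $g_x([0,T_x(2^n)])$ touches no other germ. This set contains points at every distance in $[0,2^n]$ from $x$, so its $\varrho$-neighbourhood has volume at least $c2^n$. By the Mecke formula, $\delta_n\le2^{nd}e^{-c2^n}$ for large $n$. If $g_x(t)$ touches a germ $y\ne x$, then $\tau(x)\le F_{xy}(0)\le t$. This proves the lemma.
\end{proof}

\begin{proof}[Proof in the thin case]
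\textbf{Pollution.} Let $V(y)=\sup_{s\le a}|h_y(s)|$. Declare a cube of level $n$ defective if it contains a germ $y$ with $2^n<V(y)\le2^{n+1}$. Take $K=5+2a$, so that the defect contains $B(y,V(y)+a)$. This system $\mathcal P$ is tame by the moment assumption.

Apply Lemma \ref{l:multi} to $\mathcal P$ with $A_Q=\emptyset$, and call $\mathcal P'$ the resulting system. Say that $y$ is \emph{fast} if $V(y)>2^m$, and \emph{slow} otherwise. We take $m$ so large that $B(a)$ contains a fast germ with probability at most $(1-\theta)/2$.

For $v\in\R^d$, let $\zeta_v$ consist of the slow grains with germ in $B(v,2^m+a)$. Set $\cO'(v)=G_{\zeta_v}$ if $\zeta_v$ is an $a$-trap at $v$, and $\cO'(v)=\emptyset$ otherwise. Discarding the fast grains costs at most $(1-\theta)/2$ in (H3). The shell $B(2^m+a)\setminus B(a)$ contains no slow germ with positive probability, independently of its inside. So (H3) holds for $\cO'(0)$ in place of $\cO_a$, with some constant $\theta'<1$.

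\textbf{Trials.} Fix a grain $x$ and a level $n$. In this paragraph, all objects are built from the grains other than $x$. Call a cube of level $m$ \emph{unpolluted} if it meets no ball $B(y,V(y)+a)$ with $2^m<V(y)\le2^{n+1}$.

Define successive times $\sigma_j$ and points $v_j=g_x(\sigma_j)$ as follows. The time $\sigma_j$ is the first one after $\sigma_{j-1}$ at which $g_x$ lies in an unpolluted cube, at distance at least $2^{n-1}$ from $x$, and at distance at least $b=2(2^m+a)+1$ from $v_1,\dots,v_{j-1}$. Trial $j$ \emph{succeeds} if, after $\sigma_j$, the path meets $\cO'(v_j)$ before reaching $\partial B(v_j,a)$.

Given the fast grains, the $\sigma_j$ are stopping times for $h_x$. Given $h_x$ as well, the sets $\cO'(v_j)-v_j$ are independent copies of $\cO'(0)$, because they use the slow grains of disjoint balls. Each trial ends before the next one begins. Applying (H3) successively,
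\[
\P[\sigma_{k+1}<\infty\text{ and the first $k$ trials fail}]\le\theta'^{\,k}.
\]
Let $k_n=\lfloor c_12^{\gamma n}\rfloor$, with $c_1$ small. Declare a cube of level $n$ defective if it contains a germ $x$ for which $\sigma_{k_n+1}\le T_x(2^n)<\infty$ and the first $k_n$ trials fail. This is a defect system. By the Mecke formula it satisfies $\delta_n\le2^{nd}\theta'^{\,k_n}$, so it is tame.

\textbf{Conclusion.} Let $\cD_1$ be an enlargement, with a large parameter, of the union of this system with $\mathcal P$ and $\mathcal P'$. In particular $R>2a$ everywhere. Let $R(x)=2^n$ and assume $T_x(2^n)<\infty$. By \eqref{e:enlarge} applied to $\mathcal P$, we have $V(x)\le2^{n-2}$.

Consider the first point $u$ of the path at distance $3\cdot2^{n-2}$ from $x$. It is $(n-2)$-clear for $\mathcal P'$. Before leaving $B(u,2^{n-2})$, the path therefore meets at least $c2^{\gamma(n-2)}$ unpolluted cubes. All these visits occur by time $T_x(2^n)$, at distance at least $2^{n-1}$ from $x$. Each of them is within distance $b$ of some $v_j$ already chosen. If $c_1$ is small, it follows that $\sigma_{k_n+1}\le T_x(2^n)$. So some trial $j\le k_n$ succeeds.

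No grain outside $\zeta_{v_j}$ enters $B(v_j,a)$ during $[0,a]$. For slow grains this follows from the definition of $\zeta_{v_j}$. For fast grains with $V\le2^{n+1}$, it holds because the cube is unpolluted. Faster grains are excluded by \eqref{e:enlarge}, and $x$ itself by $V(x)\le2^{n-2}$.

By Lemma \ref{l:disc}, applied to an earliest discrepancy in $\zeta_{v_j}$, this trap evolves as if it were alone. This is true for any lifetime function of $\xi$, and also of $\xi^\sharp$ since $R>2a$. The trap is complete by time $a$, and $a<\sigma_j$. So $x$ is stopped no later than the end of trial $j$, which gives $\tau(x)\le T_x(2^n)$.
\end{proof}

Property (a) holds for every enlargement of $\cD_1$ with parameter at least $2(M+3)$. Indeed, if $R(x)=2^k>\ell$ and $B(x,3R(x))$ meets $B(u,M\ell)$, then $|x-u|\le2(M+3)2^{k-1}$. By \eqref{e:enlarge}, $x$ would be $(k-1)$-clear, contradicting the definition of $R(x)$.

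\subsection{Descending chains are short}

For two grains, let $t_{xy}=F_{xy}(\infty)\wedge F_{yx}(\infty)$ be their first contact time in the absence of stopping. By \eqref{e:hard}, every lifetime function satisfies
\begin{equation}\label{e:first}
t_{xy}\ge\tau(x)\wedge\tau(y).
\end{equation}
Let $I\subset[0,\infty]$ be an interval. We say that $x$ and $y$ are \textbf{$I$-linked} if $t_{xy}\in I\cap(0,\infty)$ and $g_x(t)$ touches $g_y(s)$ for some finite $s,t\in I$.

A \textbf{descending chain} is a sequence of distinct grains $x_i$ of $\xi^\sharp$, together with times $t_0>t_1>\cdots$, such that $x_i$ and $x_{i+1}$ are $[t_{i+1},t_i]$-linked. By \eqref{e:first}, a cascade is a descending chain, with $t_i=\tau(x_i)$.

\begin{lemma}\label{l:chains}
For each $M$ there is a tame system such that, if $u$ is $n$-clear, every descending chain with a germ in $B(u,M2^n)$ has diameter at most $2^n$.
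\end{lemma}

\begin{proof}
Let $\cD_2$ be a system satisfying (a) with $M=1$, and with constant $K\ge7$. Fix a large $m$ as in Lemma \ref{l:multi}. For a cube $Q$ of level $m$, let $A^I_Q$ be the event that two grains with germs in $7Q$, frozen at some radii in $\{1,2,4,\dots,2^m\}$, are $I$-linked. Its probability does not depend on $Q$.

Let $I$ run through the neighbourhoods of some $t\in[0,\infty]$. If a pair is $I$-linked for all of them, then $t_{xy}=t\in(0,\infty)$ and the two heads touch at time $t$. They do not touch earlier, so their distance at time $t$ is exactly $\varrho$. Given the shapes, this confines $x-y$ to a Lebesgue-null set. It is a single point in the thin case, and a set of the form \eqref{e:null} below in the thick case. Thus $\P[A^I_Q]\to0$ as $I$ shrinks to $t$.

By compactness, we can split $[0,\infty]$ into consecutive closed intervals $I_1,\dots,I_J$ with $\P[A_Q^{I_j}]\le\varepsilon$. Apply Lemma \ref{l:multi} to each $j$, and let $\cD_3$ be the union of $\cD_2$ and the $J$ resulting systems.

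Let $v$ be $k$-clear for $\cD_3$. We claim that a polygonal line starting at $v$, whose consecutive vertices are $I_j$-linked grains of $\xi^\sharp$ for one fixed $j$, stays in $B(v,2^k)$. Otherwise one of its segments $[x,y]$ meets a free cube $Q$. Linked grains satisfy $|x-y|\le3\max(R(x),R(y))$, so (a) gives $R(x),R(y)\le2^m$ and $x,y\in7Q$. Then $A^{I_j}_Q$ occurs, a contradiction.

In a descending chain, the steps with $[t_{i+1},t_i]\subset I_j$ are consecutive, and at most $J-1$ steps fit in no $I_j$. In a $k$-clear region, each of the $J$ stretches moves by at most $2^k$, and each remaining step by at most $3\cdot2^k$. So the chain stays within distance $4J2^k$ of any of its germs, provided this neighbourhood is $k$-clear. It remains to enlarge $\cD_3$ so that $B(u,(M+1)2^n)$ is $k$-clear for some $k$ with $8J2^k\le2^n$.
\end{proof}

\subsection{Conclusion}

Take a system for which (a) and Lemma \ref{l:chains} hold with $M+10$ in place of $M$. Let $u$ be $n$-clear and $\ell=2^n$. Let $\omega_1,\omega_2$ be subsets of $\xi^\sharp$ which contain $\xi^\sharp_{|B(u,(M+6)\ell)}$, with lifetime functions $\tau_1,\tau_2$. We claim that
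\begin{equation}\label{e:stab}
\tau_1=\tau_2\ \text{ on }B(u,(M+1)\ell).
\end{equation}

Suppose that $x_0$ is a discrepancy in this ball. As long as the grain hit belongs to both configurations, Lemma \ref{l:disc} produces discrepancies $x_0,x_1,\dots$ at strictly decreasing times $t_0>t_1>\cdots$. They form a descending chain. Indeed, with the notation of that lemma, $g_{x_i}(t_i)$ touches $g_{x_{i+1}}(s)$ with $t_{i+1}<s\le t_i$, and \eqref{e:first} gives $s\le t_{x_ix_{i+1}}\le t_i$.

The chain therefore stays in $B(u,(M+2)\ell)$. By (a), the next grain hit lies in $B(u,(M+5)\ell)$, so it always belongs to both configurations. We obtain infinitely many germs in a bounded set, which proves \eqref{e:stab}.

Almost surely, the origin is $n$-clear for all large $n$. So \eqref{e:stab} gives uniqueness of the lifetime function of $\xi^\sharp$. It also shows that the lifetime of each grain in the finite configuration $\xi^\sharp_{|B(r)}$ is constant for large $r$. By (a), each grain of $\xi^\sharp$ can touch only finitely many others, so the limit is a lifetime function. By Lemma \ref{l:range}, the model is well defined. Property (b) follows from Lemma \ref{l:chains}.

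For (c), let $Q\ni u$ have level $n$, and consider the ball $B^*$ with the same centre as $Q$ and radius $(M+6+\sqrt d)\ell$. After a further enlargement, $B^*$ is $n$-clear for $\cD_1$. The radii $R(x)$ of its germs can then be computed from the defects of $\cD_1$ of level less than $n$. This determines $\xi^\sharp_{|B^*}$ from $\xi_{|KQ}$, for a suitable $K$. Solving this finite configuration gives the required list, by \eqref{e:stab} and (a). \qed

\section{Proof of Proposition \ref{p:good}: construction of plugs}\label{s:good}

Let $x$ be a long grain as in the proposition. Properties (a) and (b) hold throughout $B(x,3L)$, so (G1) holds for small $\alpha$. It suffices to find a set of plugs of positive $\Lambda$-measure. Let $\cN$ be the finite set of grains whose traces meet $B(x,L)$. Let $T>1$ exceed all the finite lifetimes in $\cN$.

\subsection{Thin grains}

We put a trap just before the end of $x$, as in \cite{CDG}. The time $T$ plays the role of their dominant time.

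Let $y=\su(x)$ and $p=g_x(\tau(x))$. The grain $y$ visits $p$ before its lifetime, so by \eqref{e:hard} the grain $x$ visits $p$ only at time $\tau(x)$. Since $x$ is long, $y$ is not a fixed point. Hence $y$ is stopped and does not end at $p$.

Let $W$ be the union of the compact sets $g_w([0,\tau(w)\wedge T])$ over $w\in\cN\setminus\{x\}$. By \eqref{e:hard}, $W\cap G_x$ is finite. Choose $0<t^-<\tau(x)$ such that $g_x([0,t^-])$ contains all its points except $p$. Then choose rationals $t^-<s<t<\tau(x)$ with
\[
v:=g_x(s)\notin g_x([0,t^-])\qquad\text{and}\qquad g_x(t)\ne v .
\]
This is possible by taking $s$, and then $t$, close to $\tau(x)$. Finally take a rational $\beta<t^-\wedge1$ such that $B(v,\beta)$ avoids $W\cup g_x([0,t^-])$. By (H2), the $\beta$-traps $\zeta$ at $v$ for which $G_\zeta$ meets $g_x([s,t])$ have positive $\Lambda$-measure. We show that they are plugs.

Give the grains of $\zeta$ the lifetimes they have alone. For $w\in\xi$, let $\tau'(w)$ be the minimum of $\tau(w)$ and the first time at which $g_w$ meets $G_\zeta$. This changes the lifetime of $x$, with $t^-<\tau'(x)\le t$. Otherwise it changes only lifetimes which were infinite, and these stay above $T$. The traces concerned lie in $B(x,4\ell)$, which gives (P1).

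The stopping property holds within $\xi$ because lifetimes have decreased. It holds between $\xi$ and $\zeta$ because the trap is complete before any other grain enters $B(v,\beta)$.

For the hitting property, the modified grains hit $\zeta$. No stopped grain had hit the discarded part of a grain with infinite lifetime, by the choice of $T$. A grain which hit $x$ elsewhere than at $p$ did so on $g_x([0,t^-])$, which is preserved. A grain other than $x$ which ends at $p$ still hits $y$. So $\tau'$ is a lifetime function.

For the same reasons, every grain $w\ne x$ with $\su(w)\ne w$ keeps its successor. The new successor map sends $\zeta\cup\{x\}$ into itself. This gives (P2) and (P3). \qed

\subsection{Thick grains are in general position}

A thick grain can be hit on its final head, so any change of its lifetime is passed on to other grains. We need to know that small changes remain small. Since the heads are arbitrary, this has to come from the randomness of the germs.

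\paragraph{Supports.}
Let $y_0=y$ and $y_{i+1}=\su(y_i)$. We claim that, for some $k\ge0$ and $q\in\Q_+\cup\{\infty\}$,
\begin{equation}\label{e:support}
\tau(y)=F_{y_0y_1}\circ\dots\circ F_{y_{k-1}y_k}(q).
\end{equation}
If $\tau(y)\in\{0,\infty\}$, take $k=0$ and $q=\tau(y)$. Otherwise, let $k$ be the first index such that $\tau(y_{k-1})=F_{y_{k-1}y_k}(q)$ for some $q\in\Q_+\cup\{\infty\}$.

For $1\le i<k$ we have $0<\tau(y_i)<\tau(y_{i-1})$, since neither $q=0$ nor $q=\infty$ works. The final heads of $y_{i-1}$ and $y_i$ touch, since no rational $q<\tau(y_i)$ works. Thus $y_0,\dots,y_{k-1}$ is a cascade, and $k$ is finite by Proposition \ref{p:local}(b).

We call $S(y)=\{y_0,\dots,y_k\}$ the \textbf{support} of $y$. Where (a) and (b) hold at scale $\ell$, we have $S(y)\subset B(y,4\ell)$.

A hit of $w$ on $y$ is \textbf{transversal} if, for every $\eta>0$, there are $t<\tau(w)+\eta$ and $s\le t\wedge\tau(y)$ such that $g_w(t)$ and $g_y(s)$ are at distance strictly less than $\varrho$.

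\begin{lemma}\label{l:generic}
Almost surely, whenever a grain $w$ with $\tau(w)>0$ hits a grain $y$:
\begin{itemize}
\item[(i)] if $w\notin S(y)$, the hit is transversal;
\item[(ii)] $S(y)$ meets $\{w\}\cup S(\su(w))$;
\item[(iii)] $S(y)$ meets every cycle of hits which passes through $w$.
\end{itemize}
\end{lemma}

\begin{proof}
For a compact set $Z$,
\begin{equation}\label{e:null}
\{v:\dist(v,Z)=\varrho\}\ \text{ is Lebesgue-null.}
\end{equation}
Indeed each of its points lies on the boundary of an open ball of radius $\varrho$ which it avoids, so it has no density point.

Fix the grain $y$, the shape $h_w$ and a time $\sigma$. Let $Z(t)$ be the union of the difference sets $g_y(s)-h_w(t')$ over $t'\le t$ and $s\le t'\wedge\sigma$. The function $t\mapsto\dist(w,Z(t))$ is continuous and non-increasing, and $F_{wy}(\sigma)$ is the first time at which it is at most $\varrho$. So \eqref{e:null} has two consequences.
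\begin{enumerate}
\item For almost every position of $w$, this function differs from $\varrho$ at all rational times. It is then less than $\varrho$ at all times after $F_{wy}(\sigma)$.
\item For each fixed $t\in(0,\infty)$, we have $F_{wy}(\sigma)\ne t$ for almost every position of $w$.
\end{enumerate}
By \eqref{e:support}, $\sigma=\tau(y)$ is one of countably many measurable, translation-invariant functions of the grains in $S(y)$. The first consequence and the Mecke formula give (i).

Next, suppose that $\tau(w)$ is given by one of countably many measurable functions of a finite set of grains $\Gamma\ni w$, disjoint from $S(y)$. Translate $S(y)$ as a whole, keeping $\Gamma$ fixed. The values of these two functions do not change, while $y$ moves relative to $w$. By the second consequence, Fubini's theorem and the Mecke formula, the equality $F_{wy}(\tau(y))=\tau(w)$ almost surely never holds in this situation.

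For (ii), take $\Gamma=\{w\}\cup S(\su(w))$ and use \eqref{e:support}. For (iii), take for $\Gamma$ the cycle. Each of its grains hits another one, so the restriction of $\tau$ to $\Gamma$ is the lifetime function of the finite configuration $\Gamma$.
\end{proof}

\subsection{Casts are plugs}

\paragraph{The grains to be modified.}
Let $\cE$ be the set of grains of $B(x,L)$ which have the same exit as $x$. Their lifetimes are finite and positive. Suppose that $w\in B(x,20\ell)$ is not a seed and hits $y$. The supports of $y$ and of $\su(w)$ lie in $B(w,7\ell)$, so Lemma \ref{l:generic}(ii) gives
\begin{equation}\label{e:class}
w\in\cE\iff y\in\cE .
\end{equation}
Moreover,
\begin{equation}\label{e:trans}
\text{if $w\in\cE$, the hit is transversal and $y$ does not hit $w$.}
\end{equation}
Otherwise, by (i), $w$ lies on a cycle of hits contained in $B(w,7\ell)$. By (iii), the forward path of each grain $v$ of this cycle returns to the cycle within $B(v,7\ell)$. Then $\For(w)\subset B(w,14\ell)$, and $w$ has no exit.

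Let $\cX=\cE\cap B(x,7\ell)$. These are the grains which will be replaced by a cast. Call a hit \textbf{frontal} if the two final heads touch. Let $\cM$ be the smallest set which contains every grain outside $\cX$ that hits a grain of $\cX$ or makes a frontal hit on a grain of $\cM$.

By \eqref{e:hard} and \eqref{e:trans}, lifetimes strictly decrease along these frontal hits. By induction, using \eqref{e:class}, every grain of $\cM$ belongs to $\cE$ and starts a cascade which ends in $B(x,10\ell)$. So $\cM\subset\cE\cap B(x,11\ell)$.

If $w$ hits $y\in\cM$, then
\begin{equation}\label{e:cont}
F_{wy}\text{ is continuous at $\tau(y)$, and it is constant near $\tau(y)$ if the hit is not frontal.}
\end{equation}
Continuity follows from lower semicontinuity and transversality, since a strict inequality survives a small decrease of $s$. If the hit is not frontal, the contact involves a time $s<\tau(y)$, so decreasing $\tau(y)$ slightly changes nothing. Also, the final head of $y$ does not touch $G_w$, by \eqref{e:hard} and \eqref{e:trans}. So increasing $\tau(y)$ slightly changes nothing either.

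\paragraph{Casts.}
For small $\eta>0$, let
\[
X_\eta=\bigcup_{v\in\cX}g_v([0,\tau(v)-\eta]).
\]
Put $t_w=\tau(w)-\eta$ for $w\in\cM$, and $t_w=\tau(w)\wedge T$ for $w\in\cN\setminus(\cM\cup\cX)$. By \eqref{e:hard}, $X_\eta$ touches none of the compact sets $g_w([0,t_w])$.

A finite configuration $\zeta$ is an \textbf{$\eta$-cast} if:
\begin{itemize}
\item its set of germs is within Hausdorff distance $\eta$ of $X_\eta$;
\item its germs touch none of the sets $g_w([0,t_w])$;
\item every germ of $\zeta\cup\cX$ touches another one.
\end{itemize}
The $\eta$-casts have positive $\Lambda$-measure: cover $X_\eta$ by finitely many tiny balls centred on it, and put two germs in each. We show that they are plugs when $\eta$ is small.

\paragraph{The new lifetimes.}
For $w\in\xi\setminus\cX$, let $\kappa(w)$ be the first time at which its head touches a germ of $\zeta\cup\cX$. Define $\tau'$ as follows.
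\begin{itemize}
\item On $\zeta\cup\cX$, set $\tau'=0$.
\item Treat the grains $w\in\cM$ in increasing order of $\tau(w)$. Let $\tau'(w)$ be the minimum of $\kappa(w)$ and of one term for each grain $y\notin\cX$ hit by $w$. This term is $F_{wy}(\tau'(y))$ for a frontal hit on $\cM$, and $\tau(w)$ otherwise.
\item If $\tau(w)=\infty$, let $\tau'(w)$ be the minimum of $F_{wy}(\tau'(y))$ over $y\in\zeta\cup\cX\cup\cM$.
\item For all other grains, set $\tau'=\tau$.
\end{itemize}
For $w\in\cM$ we have $\tau'(w)\to\tau(w)$ as $\eta\to0$, uniformly over the casts. Indeed $\kappa(w)>\tau(w)-\eta$, and if $w$ hits $\cX$ then $\kappa(w)\to\tau(w)$ by transversality. The other terms converge by \eqref{e:cont} and induction.

Take $\eta$ small. The new traces of $\zeta\cup\cX\cup\cM$ lie in $B(x,13\ell)$, so only finitely many pairs of grains are affected. For $w,y\in\xi\setminus\cX$ we then have the following.
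\begin{itemize}
\item If $\tau(w)=\infty$, then $\tau'(w)>T$, by lower semicontinuity and the definition of a cast. Moreover $\tau'(w)=\infty$ unless $G_w\subset B(x,16\ell)$.
\item If $w$ is stopped and did not hit $y$, then $\tau'(w)<F_{wy}(\tau'(y))$, by lower semicontinuity and monotonicity.
\item If $w$ hit $y$, and this was not a frontal hit on $\cM$, then $F_{wy}(\tau'(y))=\tau(w)$. This follows from \eqref{e:cont} and the choice of $T$.
\item If $w$ is stopped and $w\notin\cM$, then $\kappa(w)>\tau(w)$.
\end{itemize}
Together with the definition of $\tau'$, these facts show that $\tau'$ is a lifetime function of $\xi\cup\zeta$ and satisfies (P1). They also describe the new hits. A stopped grain outside $\cM\cup\cX$ hits the same grains as before, so it keeps its successor. A grain of $\cM$ hits only grains that it hit before, or grains of $\zeta\cup\cX$. The latter are now seeds, hence fixed points.

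\paragraph{The new routes.}
A route with an exit different from that of $x$ avoids $\cE$, which contains $\cM\cup\cX$. It is therefore unchanged, and (P3) holds.

Let $\mathcal B\subset\cE$ be the set of grains whose old route contains $x$, and let $w\in\mathcal B\setminus\cX$. We check that the new successor of $w$ lies in $\mathcal B\cup\zeta\cup\cX$. If $w\notin\cM$, it is $\su(w)$, which lies in $\mathcal B$.

Suppose that $w\in\cM$, and let $y$ be a grain that $w$ hit before. By Lemma \ref{l:generic}(ii), the old route of $y$ meets $\{w\}\cup S(\su(w))$. This set is an initial part of the old route of $w$. It does not contain $x$, because $|w-x|>7\ell$. So the route of $y$ joins that of $w$ before $x$, and $y\in\mathcal B$.

Hence the new forward set of every grain of $\mathcal B$ stays in $\mathcal B\cup\zeta\cup\cX\subset B(x,L)$. This is (P2). \qed

\section{Appendix: proof of Lemma \ref{l:multi}}

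Discard the defects of level less than $m$, and add $KQ$ as a defect of level $m$ whenever $A_Q$ occurs. We keep the notation $\delta_n$. A cube of level $m$ which meets no defect is free. A \emph{cube path} is a sequence of cubes of level $m$ in which consecutive cubes intersect. The cubes of level $m$ met by a curve contain a cube path between its endpoints.

\paragraph{The summable case.}
Fix $k$ with $2^k>8K+32$, and put $r_j=2^{m+kj}$. Call a cube of level $m$ \emph{$j$-free} if it meets no defect of level at most $m+kj$. For $z\in r_j\Z^d$, let $Y_j(z)$ be the event that some cube path in $z+[-2r_j,2r_j]^d$ joins $z+[-r_j,r_j]^d$ to the boundary and contains fewer than $2^j$ distinct $j$-free cubes. This event depends only on the germs within sup-distance $(K+2)r_j$ of $z$. Let $p_j=\sup_z\P[Y_j(z)]$.

A path realizing $Y_{j+1}(z)$ passes at sup-distances $(1+i/4)r_{j+1}$ from $z$, for $i=1,2,3$. It thus contains three crossings at scale $r_j$, around points $z_i$ whose regions of dependence are disjoint. Suppose that no defect with level in $(m+kj,m+k(j+1)]$ meets the box around $z$. Then at least two of the events $Y_j(z_i)$ occur, since otherwise the path would contain $2^{j+1}$ cubes which are $(j+1)$-free. Hence, for some $C=C(d,K)\ge1$,
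\[
p_0\le C\delta_m,\qquad p_{j+1}\le Cp_j^2+C\sum_{m+kj<n\le m+k(j+1)}\delta_n .
\]
For $\varepsilon$ small and $m$ large, $\sum_{n\ge m}\delta_n\le1/(4C^2)$. By induction $Cp_j\le1/2$ for all $j$. We can then replace $Cp_j^2$ by $p_j/2$ in the recursion, which gives $\sum_jp_j<\infty$.

For large $n$, let $j$ be the largest integer with $4\sqrt d\,r_j\le2^n$. Declare a cube $Q$ of level $n$ defective if $Y_j(z)$ occurs for some $z\in3Q\cap r_j\Z^d$. Let $\cD'$ be the union of this summable system with a large enough enlargement of $\cD$.

If $u$ is $n$-clear for $\cD'$, the $j$-free cubes meeting $B(u,2^n)$ are free, by \eqref{e:enlarge}. A curve from $u$ to $\partial B(u,2^n)$ crosses the annulus of scale $r_j$ around the point of $r_j\Z^d$ nearest to $u$. So it meets at least $2^j\ge c2^{n/k}$ free cubes.

\paragraph{The exponential case.}
Let $n\ge m$ and $\nu=2^{n-m}$, and let $\eta>0$ be small. Call a cube of level $m$ \emph{open} if it meets no defect of level at most $n$. Declare a cube $Q$ of level $n$ defective if some cube path in $5Q$ has diameter at least $2^n$ and contains fewer than $\eta\nu$ distinct open cubes. This defines a defect system. As above, it suffices to prove that it is exponential and to add an enlargement of $\cD$.

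Suppose that $Q$ is defective, and consider the defects of level at most $n$ which meet the path. Go through them in decreasing order of size, and select each one whose interior is disjoint from those already selected. Every such defect lies in the triple of a selected one. So the path is covered by \emph{tiles} of two kinds: its open cubes, and the cubes $5KQ'$ with $KQ'$ selected.

Extract a sequence of distinct tiles, consecutive ones intersecting, which joins two points of the path at distance at least $2^n$. Let $f\le\eta\nu$ be its number of open cubes, and let $n_1,n_2,\dots$ be the levels of its defects. If $\eta\le1/(2\sqrt d)$, then
\[
\sum_i2^{n_i-m}\ge c_1\nu,\qquad c_1=1/(10K\sqrt d).
\]
The selected defects have disjoint interiors, so a given sequence occurs with probability at most $\prod_i\delta_{n_i}$. For any $w\in(0,1)$,
\[
\prod_i\delta_{n_i}\le e^{-c_1\nu}\,w^{-\eta\nu}\cdot w^f\prod_i\delta_{n_i}e^{2^{n_i-m}}.
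\]
Given its kind and level, the first tile can be chosen in at most $C\nu^d$ ways. After a tile of level $n'$, the next one can be chosen in at most $C2^{d(n'-m)}$ ways, with $C=C(d,K)$. Summing over all sequences,
\[
\P[Q\text{ is defective}]\le C\nu^de^{-c_1\nu}w^{-\eta\nu}\sum_{l\ge1}\Big(Cw+C\sum_{n'\ge m}\delta_{n'}\,2^{d(n'-m)}e^{2^{n'-m}}\Big)^l .
\]
Choose $w$ and $\varepsilon$ small and $m$ large, so that the bracket is at most $1/2$. Then choose $\eta$ with $w^{-\eta}\le e^{c_1/2}$. The probability is at most $C\nu^de^{-c_1\nu/2}$, as required. \qed

\end{document}
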